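\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\GZ}{{\mathbb Z}}
\newcommand{\GQ}{{\mathbb Q}}
\newcommand{\GT}{{\mathbb T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pp}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Counting discontinuities]{Non-rigidity of Veech 1969/Sataev 1975 extensions of rotations, by counting discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Ferenczi and Hubert: some two-point extensions of a rotation with two marked points are interval exchange transformations which are neither rigid nor linearly recurrent. We place the marked points half a turn apart and count the discontinuities of the Birkhoff sums. The examples exist over every rotation with bounded partial quotients, and are minimal and uniquely ergodic. The same count applies to every non-rigid two-point extension with two marked points, and gives examples with more copies of the circle and more marked points.
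\end{abstract}
\maketitle

Finite extensions of rotations have been a source of unusual interval exchange transformations since 1969, when W.A. Veech \cite{ve69} let a rotation move on two copies of the circle, switching copies above an interval, and obtained minimality without unique ergodicity. In 1975 E.A. Sataev \cite{sat} used more copies and more {\em marked points} (the points where the switching rule changes) to prescribe the number of ergodic measures.

Almost every interval exchange transformation is {\em rigid} \cite{ve84}. The non-rigid examples of S. Ferenczi and P. Hubert \cite{fh2} and of D. Robertson \cite{robe} are all {\em linearly recurrent}, and Question 8 of \cite{fh2} asks whether this is necessary. Ferenczi and Hubert showed that it is not, with a two-point extension having two marked points \cite[Theorem 1]{fh3}. Their proof, the only one we know of, places the marked points in the Rokhlin towers of the rotation, characterizes linear recurrence through Ostrowski expansions, and estimates Hamming distances between trajectories. We prove their theorem without these tools, in the following form.

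\begin{theorem}\label{main}
Let $\alpha$ be an irrational number with bounded partial quotients. For every $\beta$ in a dense $G_\delta$ subset of $]0,\frac12[$, the two-point extension with marked points $\beta$ and $\beta+\frac12$,
$$T(x,s)=\big(x+\alpha,\ s+1_{[\beta,\beta+\frac12[}(x)\big),\qquad x\in{\mathbb R}/\GZ,\quad s\in\GZ/2\GZ,$$
is a minimal and uniquely ergodic interval exchange transformation which is not rigid and not linearly recurrent.
\end{theorem}

The two properties can be arranged independently. Rigidity does not change when both marked points are translated by the same amount, so it depends only on their difference. When the difference is $\frac12$, the set where $T^n$ changes copy consists of $n$ arcs of length at least $c/n$, and this forbids rigidity. The coding, on the other hand, also sees the point $0$ where the circle is cut open. We lose linear recurrence by moving $\beta$ very near the orbit of $0$.

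This way of losing linear recurrence is the one used in \cite{fh3}, where it is expressed by Ostrowski digits. Well separated discontinuities are a classical tool for proving ergodicity of step cocycles, see J.-P. Conze and A. Pi\c{e}kniewska \cite{cp}, and rational discontinuities over rotations with bounded partial quotients appear in Veech \cite{ve75}. Separation of discontinuities is also used to prove mild mixing, for special flows in \cite{fll} and for linearly recurrent interval exchanges in \cite{robe}. Our contribution is to notice that, for the theorem of \cite{fh3}, separation can be had for free and exploited by a direct count.

The existence of a non-rigid, non linearly recurrent example is proved by Lemma \ref{half} and Propositions \ref{nlr} and \ref{nrig}; Proposition \ref{ue} adds minimality and unique ergodicity. Sections \ref{conv} and \ref{more} are not needed for Theorem \ref{main}. They show that our hypothesis is necessary for non-rigidity, so that it covers the two-point examples of \cite{fh3}, and they extend the count to larger systems.

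\section{Definitions}

\subsection{Codings}
Let $T$ be a map of a set $Y$, and $P$ a finite partition of $Y$. The {\em trajectory} of $y$ is the sequence of the atoms of $P$ containing $y,Ty,T^2y,\ldots$ The {\em language} $L(P,T)$ is the set of finite words which occur in trajectories.

\begin{definition}
$L(P,T)$ is {\em linearly recurrent} if there is an integer $K$ such that, for all $n$, each of its words of length $Kn$ contains all its words of length $n$.
\end{definition}

\subsection{Measure-theoretic properties}

\begin{definition}
An invertible map $T$ preserving a probability $\mu$ is {\em rigid} if, along some sequence $n_k\to\infty$, $\mu(T^{n_k}A\,\Delta\,A)\to0$ for all measurable sets $A$.
\end{definition}

We call $T$ {\em minimal} if all its forward orbits are dense, and {\em uniquely ergodic} if it has exactly one invariant Borel probability.

\subsection{Rotations}
We identify $\GT={\mathbb R}/\GZ$ with $[0,1[$. We write $\lambda$ for Lebesgue measure, $\{x\}$ for the fractional part of $x$, and $\|x\|$ for its distance to $\GZ$. Throughout, $0<\alpha<1$ is irrational and $Rx=x+\alpha$. We use two classical facts. The rotation $R$ is uniquely ergodic, and all its orbits are equidistributed for $\lambda$. The partial quotients of $\alpha$ are bounded if and only if
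$$\kappa=\inf_{k\geq1}k\|k\alpha\|>0,$$
see \cite{kh}. Note that $\kappa\leq\frac12$.

\section{Veech and Sataev examples with two marked points}

As in \cite{fh3}, the marked points $0<\beta_1<\beta_2<1$ are irrational, and $\beta_1$, $\beta_2$, $\beta_2-\beta_1$ lie outside $\GZ+\GZ\alpha$.

\begin{definition}\label{dext}
Let $f$ be the indicator function of $[\beta_1,\beta_2[$. The {\em two-point extension with marked points $\beta_1$, $\beta_2$} is the map $T(x,s)=(Rx,s+f(x))$ of $Y=\GT\times\GZ/2\GZ$.
\end{definition}

It preserves the normalized Lebesgue measure $\mu$ of $Y$. Through $(x,s)\mapsto x+s$, $s=0,1$, it becomes an exchange of eight subintervals of $[0,2[$, obtained by cutting each copy of $[0,1[$ at $\beta_1$, $\beta_2$ and $1-\alpha$. The natural coding of \cite{fh3} uses the partition $P$ into six intervals obtained by cutting only at $\beta_1$ and $\beta_2$. We shall treat both codings at once.

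We put
$$f_n=f+f\circ R+\cdots+f\circ R^{n-1},\qquad E_n=\{x\in\GT;\ f_n(x)\mbox{ is odd}\}.$$
Then $T^n(x,s)=(R^nx,s+f_n(x))$, so $T^n$ changes copy exactly above $E_n$. Hence
\begin{equation}\label{copy}
\mu(T^nA\,\Delta\,A)=\lambda(E_n)\qquad\mbox{for }A=\GT\times\{0\}.
\end{equation}

\section{The rotation with marked points}

\subsection{Separation}

\begin{definition}\label{dsep}
The marked points are {\em separated}, with constant $c>0$, if for every $n\geq1$ the $2n$ points $\beta_i-j\alpha$, $i=1,2$, $0\leq j<n$, are at mutual distances at least $c/n$ in $\GT$.
\end{definition}

\begin{lemma}\label{half}
If $\alpha$ has bounded partial quotients and $\beta_2-\beta_1=\frac12$, the marked points are separated with constant $\kappa/4$.
\end{lemma}
\noindent{\bf Proof}\\
Let $z$ be the difference of two of the $2n$ points. Either $z=\frac12$ in $\GT$, and there is nothing to prove, or $2z=2k\alpha$ in $\GT$ with $0<|k|<n$. In that case $\|z\|\geq\frac12\|2k\alpha\|\geq\frac{\kappa}{4n}$.\qed

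\subsection{Linear recurrence}
The end of the next proof is the easy half of a criterion of M. Boshernitzan \cite[Exercise 7.14]{fogg}.

\begin{pp}\label{nlr}
Suppose that $\beta_1<\frac12$ and $\liminf_{k\to+\infty}k\{\beta_1-k\alpha\}=0$. Then $L(Q,T)$ is not linearly recurrent, for $Q=P$ or any finer finite partition into intervals.
\end{pp}
\noindent{\bf Proof}\\
Take $k\geq1$ such that $\delta=\{\beta_1-k\alpha\}$ is smaller than $\beta_1$. Then $\delta>0$, and $R^k$ is the translation by $\beta_1-\delta$. Let $w$ be the word made of the first $k+1$ letters of the trajectory of $(0,0)$, and $C$ the set of points whose trajectory begins with $w$.

Both $0$ and $R^k0$ are in $[0,\beta_1[$. So if $(x,s)\in C$, both $x$ and $R^kx$ are in $[0,\beta_1[$. But $R^k$ sends $[\delta,\beta_1[$ onto $[\beta_1,2\beta_1-\delta[\ \subset[\beta_1,1[$. Thus $x\in[0,\delta[$, and $\mu(C)\leq\delta$.

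If the language is linearly recurrent with constant $K$, the sets $T^{-j}C$, $0\leq j<K(k+1)$, cover $Y$. This gives $1\leq K(k+1)\delta\leq 2Kk\delta$, which is false for a suitable $k$.\qed

\section{Rigidity for Veech - Sataev examples}

\subsection{Separated points}

\begin{pp}\label{nrig}
If the marked points are separated with constant $c$, then $\lambda(E_n)\geq c$ for all $n\geq1$. In particular $(Y,T,\mu)$ is not rigid.
\end{pp}
\noindent{\bf Proof}\\
On the circle, $f\circ R^j$ jumps by $\pm1$ at $\beta_1-j\alpha$ and $\beta_2-j\alpha$, and nowhere else. For $0\leq j<n$ these points are distinct, and cut the circle into $2n$ arcs of length at least $c/n$. On consecutive arcs $f_n$ is alternately even and odd, so $E_n$ is the union of $n$ of them. We conclude by (\ref{copy}).\qed\\

Unique ergodicity is known here from \cite{ve69}. It also follows from the last estimate, by the usual argument for group extensions, which goes back to H. Furstenberg \cite{fu}.

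\begin{pp}\label{ue}
If the marked points are separated, $T$ is uniquely ergodic and minimal.
\end{pp}
\noindent{\bf Proof}\\
An invariant probability $\nu$ projects on $\lambda$. Thus there is a function $u$, $|u|\leq1$, with $\nu(B\times\{0\})-\nu(B\times\{1\})=\int_Bu\,d\lambda$ for all Borel sets $B$. Invariance gives $u\circ R=(-1)^fu$ almost everywhere. By ergodicity of $R$, $|u|$ is a constant $a$, and
$$\int|u\circ R^n-u|\,d\lambda=2a\lambda(E_n)\geq2ac\qquad\mbox{for all }n\geq1.$$
The left side tends to $0$ when $\|n\alpha\|\to0$. So $a=0$ and $\nu=\mu$.

Any weak limit of the empirical measures along a forward orbit projects on $\lambda$. It therefore gives no mass to the finitely many discontinuities of $T$, so it is invariant, and equal to $\mu$. Hence the orbit is dense.\qed\\

\noindent{\bf Proof of Theorem \ref{main}}\\
For each $m\geq1$ the set $U_m=\bigcup_{k\geq m}\,]k\alpha,k\alpha+k^{-2}[$ is open and dense in $\GT$. By Baire's theorem
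$$G=\Big(\bigcap_{m\geq1}U_m\Big)\setminus(\GQ+\GQ\alpha)$$
is a dense $G_\delta$. Take $\beta\in G\,\cap\,]0,\frac12[$. Then $\beta_1=\beta$ and $\beta_2=\beta+\frac12$ satisfy the conditions stated before Definition \ref{dext}. By Lemma \ref{half} and Propositions \ref{nrig} and \ref{ue}, $T$ is minimal, uniquely ergodic and not rigid. As $\{\beta-k\alpha\}<k^{-2}$ for infinitely many $k$, Proposition \ref{nlr} shows that it is not linearly recurrent, for the coding by six intervals or by eight.\qed\\

An explicit example is
$$\alpha=\frac{\sqrt5-1}2,\qquad\beta=\alpha^3+\alpha^9+\alpha^{27}+\cdots=0.249\ldots$$
Indeed, for odd $m$ the Fibonacci numbers satisfy $\alpha^m=F_m\alpha-F_{m-1}$ and $F_m\leq\alpha^{-m}$. For $k=F_3+F_9+\cdots+F_{3^j}$ we get $k\leq2\alpha^{-3^j}$ and $\{\beta-k\alpha\}\leq2\alpha^{3^{j+1}}$, so $k\{\beta-k\alpha\}\to0$. A relation $p\beta=l\alpha$ in $\GT$, with integers $p\geq1$ and $l$, would give $|pk-l|\,\|(pk-l)\alpha\|\to0$ along these $k$, contradicting $\kappa>0$. So $\beta\notin\GQ+\GQ\alpha$, and the proof above applies.

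\subsection{Non-separated points: rigidity}\label{conv}
Proposition \ref{nrig} has a converse. Together they give a Diophantine form of the dichotomy which \cite[Section 4.5]{fh3} obtains, for two marked points, in terms of Ostrowski expansions.

\begin{pp}\label{rig}
If the marked points are not separated, $T$ is rigid for every invariant probability.
\end{pp}
\noindent{\bf Proof}\\
Let $q\geq1$, and let $J$ be the arc of length $\|q\alpha\|$ between $-q\alpha$ and $0$. We neglect finite sets. The number $f(y)+f(y+q\alpha)$ is odd if and only if $y$ is in exactly one of $J+\beta_1$, $J+\beta_2$. So $E_{2q}$ is the set of points lying in an odd number of the $2q$ arcs $J+\beta_i-j\alpha$, $i=1,2$, $0\leq j<q$. In particular
\begin{equation}\label{b1}
\lambda(E_{2q})\leq2q\|q\alpha\|.
\end{equation}
Let $\gamma=\beta_2-\beta_1$ and $k\in\GZ$. We pair $J+\beta_2-j\alpha$ with $J+\beta_1-(j-k)\alpha$ whenever both are in our list. The two arcs of a pair differ by a translation of size $\|\gamma-k\alpha\|$, and at most $2|k|$ arcs are left unpaired. Thus
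\begin{equation}\label{b2}
\lambda(E_{2q})\leq2q\|\gamma-k\alpha\|+2|k|\,\|q\alpha\|.
\end{equation}

Let $m\geq1$ be an integer. As separation fails for $c=m^{-2}$, there are $n\geq1$ and $|k|<n$ for which one of the following holds.
\begin{itemize}
\item $k>0$ and $\|k\alpha\|<1/(m^2n)$. We take $q=k$ and use (\ref{b1}).
\item $\|\gamma-k\alpha\|<1/(m^2n)$. By Dirichlet's theorem we take $1\leq q\leq mn$ with $\|q\alpha\|<1/(mn)$, and use (\ref{b2}).
\end{itemize}
In both cases $\|q\alpha\|\leq1/m$ and $\lambda(E_{2q})\leq4/m$; also $q\to\infty$ with $m$, as $\alpha$ is irrational. For $x\notin E_{2q}$ we have $T^{2q}(x,s)=(x+2q\alpha,s)$. Since an invariant probability $\nu$ projects on $\lambda$, we get $g\circ T^{2q}\to g$ in $L^1(\nu)$ for continuous $g$, and then for all $g\in L^1(\nu)$ by density.\qed

\subsection{More copies and more marked points}\label{more}
Take now $0=\beta_0<\beta_1<\cdots<\beta_r<\beta_{r+1}=1$, and permutations $\sigma_0,\ldots,\sigma_r$ of $\{1,\ldots,d\}$ with $\sigma_i\neq\sigma_{i+1}$. Put $\sigma(x)=\sigma_i$ on $[\beta_i,\beta_{i+1}[$, and $T(x,s)=(Rx,\sigma(x)s)$. Let $D$ be the set of discontinuities of $\sigma$ on the circle: it consists of $\beta_1,\ldots,\beta_r$, together with $0$ if $\sigma_0\neq\sigma_r$.

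That one isolated marked point at each scale prevents rigidity is an idea of \cite[Section 4.3]{fh3}. The criterion there is stated with Ostrowski digits and for every ergodic measure. We do not reprove it in that generality, but give a Diophantine counterpart for Lebesgue measure.

\begin{pp}\label{iso}
Suppose there is $c>0$ such that, for every $n\geq1$, some $b\in D$ satisfies
\begin{equation}\label{eiso}
\|b-b'-k\alpha\|\geq c/n\quad\mbox{for all }b'\in D,\ |k|<n,\ (b',k)\neq(b,0).
\end{equation}
Then $T$ is not rigid for Lebesgue measure.
\end{pp}
\noindent{\bf Proof}\\
We have $T^n(x,s)=(R^nx,\psi_n(x)s)$, where $\psi_n(x)=\sigma(R^{n-1}x)\cdots\sigma(x)$. The $n$ open arcs of length $c/n$ centred at $b-j\alpha$, $0\leq j<n$, are disjoint. On each of them exactly one factor of $\psi_n$ changes its value, and only at the centre. So $\psi_n$ takes two different values on the two halves of the arc, and one of these is not the identity. Hence $\psi_n$ differs from the identity on a set of measure at least $c/2$, and $T^n$ moves at least a proportion $c/d$ of the points to another copy of the circle. Rigidity, applied to the $d$ copies, would contradict this.\qed

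\begin{corollary}
Let $\alpha$ have bounded partial quotients, $d\geq2$, $r\geq2$, and $\beta_i=\beta+\frac{i-1}r$ for $1\leq i\leq r$, with $\beta\in G\,\cap\,]0,\frac1r[$. For any permutations $\sigma_i$ as above, $T$ is not rigid for Lebesgue measure, and its coding by the $d(r+1)$ intervals $[\beta_i,\beta_{i+1}[\,\times\{s\}$ is not linearly recurrent.
\end{corollary}
\noindent{\bf Proof}\\
The proof of Proposition \ref{nlr} applies unchanged. Let $c=\kappa/(4r^2)$. Multiplying by $r$ instead of $2$ in the proof of Lemma \ref{half}, we get
\begin{equation}\label{rat}
\Big\|\frac lr+k\alpha\Big\|\geq\frac{2c}n\quad\mbox{for }|l|<r,\ |k|<2n,\ (l,k)\neq(0,0).
\end{equation}
So for $b=\beta_1$ or $b=\beta_2$, (\ref{eiso}) can fail only through $b'=0$. If it failed for both, we would have $\|\beta_1-k\alpha\|<c/n$ and $\|\beta_2-k'\alpha\|<c/n$ with $|k|,|k'|<n$. Then $\|\frac1r+(k-k')\alpha\|<2c/n$, contradicting (\ref{rat}). Thus Proposition \ref{iso} applies.\qed

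\end{document}
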